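\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\lc}{{\rm lc}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\em Proof.} }

\begin{document}

\begin{center}
{\large \bf Triple Milnor invariants as Kummer characters:}\\
{\large \bf a short proof of the Hirano--Morishita theorem\\ on triple power residue symbols}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3cm}

{\small
Abstract: Hirano and Morishita expressed the R\'{e}dei symbol and the triple cubic residue symbol by triple Milnor invariants of Frobenius elements in Ihara theory, and so identified these invariants, up to sign, with Milnor invariants of primes. We derive both identities from the definitions by Kummer theory. On a subgroup of index $l$ of a free pro-$l$ group, the Magnus coefficient of $X_1X_2$ is a character, and a check on generators compares it with a Kummer character. We apply this one observation over $\overline{k}(t)$ and over $k$. The cases $l=2,3$ are treated together, and the formula for Galois elements holds for every prime $l$.}

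\vspace{.6cm}

\sect{Introduction}

In [KMT], Kodani, Morishita and Terashima attached Milnor numbers $\mu_l(g;I)$ to an element $g$ of the absolute Galois group of a number field, by means of Ihara's representation on the pro-$l$ fundamental group of a punctured line ([I1]). Arithmetic topology also provides Milnor invariants $\mu_l(I)$ of primes, of $\mathbb{Q}$ for $l=2$ ([Mo]) and of $\mathbb{Q}(\sqrt{-3})$ for $l=3$ ([AMM]). Hirano and Morishita connected the two notions through the triple symbol $[\p_1,\p_2,\p_3]_l$, which for $l=2$ is that of R\'{e}dei ([R]). Their main theorem ([HM; Theorems 4.1.10, 4.2.14]) states that
$$ \zeta^{-\mu_l(g;123)} = [\p_1,\p_2,\p_3]_l = \zeta^{\mu_l(123)} \qquad (l=2,3), \leqno{(0.1)} $$
where $\zeta=\exp(2\pi\sqrt{-1}/l)$, $g$ is a Frobenius element over $\p_3$, and the punctures come from a norm equation for $\p_1$ and $\p_2$.

The proof in [HM] constructs a Heisenberg covering of $\mathbb{P}^1$, determines its Galois group and monodromy, and shows that a specialization of it lies in the field cut out by Ihara's representation. It then expands a longitude in a basis of a Zassenhaus quotient, separately for $l=2$ and $l=3$, and transports a Taylor series along that longitude. A conjugation invariance theorem is taken from [KMT], and the second equality of (0.1) from [Mo] and [AMM]. Shiraishi ([Sh]) later obtained a variant of the first equality for the $l$-adic Galois dilogarithm, relying on the explicit formula of Nakamura and Wojtkowiak ([NW]).

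In this paper we prove (0.1) from two lemmas of a few lines each. The first computes any Kummer character on a longitude from two leading coefficients (Lemma 1.2.3). The second compares the Magnus coefficient of $X_1X_2$ with a Kummer character, for an arbitrary action of a free pro-$l$ group on a field (Lemma 2.1.1). When the generators act as loops around the punctures, it gives the first equality of (0.1). When they act as generators of inertia groups, it gives the second. We need neither the Galois group of the Heisenberg covering, nor the Zassenhaus filtration, nor $l$-adic polylogarithms, and the invariance of $\mu_l(g;123)$ is a consequence of the formula. The only results we quote are those needed to define the three terms of (0.1).

The ingredients have the following origins. The function $\prod_i(c-\zeta^it^{1/l})^i$ is the one used in [HM] and, for $c=1$, in [NW]. Lemma 1.2.3 isolates the leading term of the usual computation with Puiseux series ([I2], [NW], [HM]). Reading Magnus coefficients on cyclic coverings is the method of [NW] and [W], and it parallels the description of Milnor invariants of links by linking numbers in coverings ([Mu]). Lemma 2.1.1 is a version for free groups of the known Kummer-theoretic description of Heisenberg representations ([Sf; \S 4], [MT; \S 3]), and rests on the same telescoping identity, which also occurs in [HM; Theorem 2.1.4]. Our contribution is to apply that identity directly to the Magnus coefficient, so that a single argument yields both halves of (0.1).

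The paper has three sections. Section 1 recalls Milnor numbers of Galois elements and proves the first lemma. Section 2 proves the second lemma and computes $\mu_l(g;123)$ for any $l$. Section 3 recalls the triple symbols and deduces (0.1).

\medskip\noindent
{\em Notation.} We fix a prime $l$ and a number field $k\subset\mathbb{C}$ containing $\zeta:=\exp(2\pi\sqrt{-1}/l)$. We write $\overline{k}$ for its algebraic closure in $\mathbb{C}$ and put $\Gal_k:=\Gal(\overline{k}/k)$. All fields contain $k$, and all isomorphisms of fields fix $k$. If an automorphism $h$ of a field $L$ fixes $w\in(L^{\times})^l$, we define $\kappa_w(h)\in\mathbb{F}_l$ by
$$ h(w^{1/l})=\zeta^{\kappa_w(h)}w^{1/l}. $$
This value does not depend on the root, is additive in $w$ and in $h$, and satisfies $\kappa_{\varphi(w)}(\varphi h\varphi^{-1})=\kappa_w(h)$ for any isomorphism $\varphi:L\to L'$.

\vspace{.4cm}

\sect{1. Milnor numbers of Galois elements}

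This section fixes the definitions, with the conventions of [HM; Section 1], and evaluates Kummer characters on longitudes.

\head{1.1. Magnus coefficients.} Let $F$ be the free pro-$l$ group on $x_1,x_2,x_3$. The Magnus expansion is the continuous homomorphism
$$ \Theta:F\longrightarrow\mathbb{F}_l\langle\langle X_1,X_2,X_3\rangle\rangle^{\times},\qquad x_i\longmapsto 1+X_i. $$
Let $m_i(f)$ and $m_{12}(f)$ be the coefficients of $X_i$ and $X_1X_2$ in $\Theta(f)$. Then $m_i:F\to\mathbb{F}_l$ is the homomorphism with $m_i(x_j)=\delta_{ij}$, and multiplying out gives
$$ \begin{array}{l}
m_{12}(ff')=m_{12}(f)+m_{12}(f')+m_1(f)m_2(f'),\\[2pt]
m_{12}(x_1fx_1^{-1})=m_{12}(f)+m_2(f).
\end{array} \leqno{(1.1.1)} $$

\head{1.2. Longitudes and leading coefficients.} Let $A=\{\infty,a_1,a_2,a_3\}$ with distinct $a_j\in k$, and put $t_0:=1/t$ and $t_j:=t-a_j$. For $0\leq j\leq 3$, let $M_j$ be the maximal pro-$l$ extension of $\overline{k}(t)$ unramified outside $A$, taken inside the field of Puiseux series in $t_j$ over $\overline{k}$. An element $g\in\Gal_k$ acts on the coefficients of these series and thereby induces an automorphism $s_j(g)$ of $M_j$.

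Take a standard system of paths $\gamma_1,\gamma_2,\gamma_3$ in $\mathbb{P}^1(\mathbb{C})\setminus A$ from the tangential base point at $\infty$ to those at $a_1,a_2,a_3$. Let $x_j$ be the loop which follows $\gamma_j$, turns once counterclockwise around $a_j$, and returns. Analytic continuation makes $\gamma_j$ a $\overline{k}(t)$-isomorphism $M_0\to M_j$ and identifies $F$ with $\Gal(M_0/\overline{k}(t))$. Since $x_j$ has winding number $\delta_{ij}$ around $a_i$, we have
$$ \kappa_{t-a_i}=m_i \;\;\mbox{on}\; F. \leqno{(1.2.1)} $$
The {\em longitudes} of $g\in\Gal_k$ and its {\em mod $l$ Milnor numbers} are defined by
$$ \begin{array}{c}
f_j(g):=s_0(g)\,\gamma_j^{-1}\,s_j(g)^{-1}\,\gamma_j\in F,\\[3pt]
\mu_l(g;ij):=m_i(f_j(g)),\qquad \mu_l(g;123):=m_{12}(f_3(g)).
\end{array} \leqno{(1.2.2)} $$
We write $\lc(Q)$ for the coefficient of the lowest term of a Puiseux series $Q\neq0$.

\head{Lemma 1.2.3.} {\em Let $P\in(M_0^{\times})^l$, and suppose that $g$ fixes all coefficients of $P$ and of $\gamma_jP$. Then $f_j(g)$ fixes $P$, and}
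$$ \kappa_P(f_j(g))=\kappa_{\lc(P)}(g)-\kappa_{\lc(\gamma_jP)}(g). $$

\pf Both $s_0(g)$ and $\gamma_j^{-1}s_j(g)\gamma_j$ fix $P$, so
$$ \kappa_P(f_j(g))=\kappa_P(s_0(g))-\kappa_{\gamma_jP}(s_j(g)). $$
If $s_i(g)$ multiplies a series $Q^{1/l}$ by $\zeta^n$, then $g$ multiplies its leading coefficient, an $l$-th root of $\lc(Q)$, by $\zeta^n$. Apply this to $Q=P$ and $Q=\gamma_jP$. $\;\;\Box$

\vspace{.4cm}

\sect{2. Triple Milnor numbers as Kummer characters}

By (1.1.1), $m_{12}$ is a homomorphism on the open normal subgroup $U:={\rm Ker}(m_1)$ of $F$. In this section we compare it with a Kummer character, and then evaluate it on $f_3(g)$.

\head{2.1. The coefficient of $X_1X_2$.} Let $F$ act continuously on a field $L$, and let $\alpha\in(L^{\times})^l$ be fixed by $U$. The conjugates $\alpha_i:=x_1^i(\alpha)$ are fixed by $U$ and depend only on $i$ mod $l$. We put
$$ \beta:=\prod_{i=0}^{l-1}\alpha_i,\qquad \eta:=\prod_{i=0}^{l-1}\alpha_i^{\,i}. $$
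Thus $F$ fixes $\beta$ and $U$ fixes $\eta$.

\head{Lemma 2.1.1.} {\em Suppose that $\kappa_{\beta}=m_2$ on $F$. Then $m_{12}(f)=\kappa_{\eta}(f)$ for every $f\in F$ with $m_1(f)=m_2(f)=m_3(f)=0$.}

\pf Consider the continuous homomorphism $d:=\kappa_{\eta}-m_{12}:U\to\mathbb{F}_l$. Shifting the index gives $x_1^{-1}(\eta)=\eta\beta/\alpha_{l-1}^{\,l}$, so for $f\in U$ we have
$$ \kappa_{\eta}(x_1fx_1^{-1})=\kappa_{x_1^{-1}(\eta)}(f)=\kappa_{\eta}(f)+m_2(f). $$
By (1.1.1), $d$ is therefore invariant under conjugation by $x_1$.

Let $u^l=\alpha$. The $l$-th root $u\,x_1(u)\cdots x_1^{l-1}(u)$ of $\beta$ is fixed by $x_1$, since $m_2(x_1)=0$. This means that $x_1^l(u)=u$. So $x_1^l$ fixes the $l$-th root $\prod_i x_1^i(u)^i$ of $\eta$. As $m_{12}(x_1^l)=0$, we get $d(x_1^l)=0$.

Hence $d$ agrees with $d(x_2)m_2+d(x_3)m_3$ on $x_1^l$ and on all $x_1^nx_jx_1^{-n}$ ($n\in\mathbb{Z}$, $j=2,3$). These elements generate $U$ topologically, as one sees by moving the powers of $x_1$ in a word to its right end. Thus $d=d(x_2)m_2+d(x_3)m_3$ on $U$, and the lemma follows. $\;\;\Box$

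\head{2.2. The triple Milnor number of a Galois element.} Let $a,c\in k^{\times}$ with $a\neq c^l$, and let $b\in\overline{k}$ be any $l$-th root of $a$. We set
$$ (a_1,a_2,a_3):=(0,c^l,a),\qquad \theta:=\prod_{i=0}^{l-1}(c-\zeta^ib)^i\neq 0. \leqno{(2.2.1)} $$

\head{Theorem 2.2.2.} {\em If $g\in\Gal_k$ fixes the $l$-th roots of $\zeta$, $a$ and $c^l-a$, then $\mu_l(g;ij)=0$ for all $i,j$, and}
$$ \mu_l(g;123)=-\kappa_{\theta}(g). $$

\pf Note that $\kappa_{-1}(g)=0$, since $-1$ equals $\zeta$ or $(-1)^l$. For $P=t-a_i$ we have $\lc(P)=1$, while $\lc(\gamma_jP)$ is one of $1,\pm c^l,\pm a,\pm(c^l-a)$. So (1.2.1) and Lemma 1.2.3 give $m_i(f_j(g))=0$ for all $i,j$.

Among the $l$-th roots $\zeta^nt_0^{-1/l}$ of $t$ in $M_0$, let $T$ be the one for which $\gamma_3T$ is the binomial series $b(1+t_3/a)^{1/l}$. Then $g$ fixes all coefficients of $T$ and of $\gamma_3T$. By (1.2.1), $U$ fixes $T$ and $x_1(T)=\zeta T$. The $l$-th roots of the functions $c-\zeta^iT$ lie in $M_0$, since together they generate a Galois $l$-extension of $\overline{k}(t)$ unramified outside $\{0,c^l,\infty\}$. So we may take $L=M_0$ and $\alpha=c-T$ in Subsection 2.1, which gives
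$$ \beta=c^l-t,\qquad \eta=\prod_{i=0}^{l-1}(c-\zeta^iT)^i. $$
Here $\kappa_{\beta}=m_2$ by (1.2.1). Moreover $\lc(\eta)$ is a power of $\zeta$ up to sign, and $\lc(\gamma_3\eta)=\theta$. Lemmas 2.1.1 and 1.2.3 now yield
$$ m_{12}(f_3(g))=\kappa_{\eta}(f_3(g))=-\kappa_{\theta}(g). \;\;\Box $$

\vspace{.4cm}

\sect{3. Triple power residue symbols and Milnor invariants of primes}

In this section $l$ is $2$ or $3$ and $k=\mathbb{Q}(\zeta)$. We recall the setting of [HM; Sections 3, 4] and prove (0.1).

\head{3.1. The symbols and the invariants.} Let $\p_i=(\pi_i)$ ($i=1,2,3$) be distinct primes of $k$. For $l=2$, the $\pi_i$ are prime numbers $\equiv1$ mod $4$. For $l=3$, we require $\pi_i\equiv1$ mod $(3\sqrt{-3})$ and $\pi_1,\pi_2\in\mathbb{Z}$. In both cases ${\rm N}\p_i\equiv1$ mod $l^2$, and $k(\pi_i^{1/l})/k$ is ramified only at $\p_i$ (for $l=3$, see [AMM; Lemma 1.1, Theorem 3.5]). We assume that
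$$ \left(\frac{\pi_i}{\p_j}\right)_l=1\qquad(i\neq j). \leqno{(3.1.1)} $$
Let $x,y,z\in k^{\times}$ be a solution of $x^l-\pi_1(-y)^l=\pi_2z^l$, chosen as in [HM; (4.1.2), (4.2.2), (4.2.8)]. For $l=3$ its existence is a hypothesis, here as there. In Subsection 2.2 we take
$$ c=x,\quad b=(-1)^ly\,\pi_1^{1/l},\quad\mbox{so that}\quad a=\pi_1(-y)^l,\quad c^l-a=\pi_2z^l. \leqno{(3.1.2)} $$
Then (2.2.1) gives the punctures and the radicands of [HM]:
$$ \begin{array}{lll}
l=2: & A=\{\infty,0,x^2,\pi_1y^2\}, & \theta=x+y\sqrt{\pi_1},\\[2pt]
l=3: & A=\{\infty,0,x^3,-\pi_1y^3\}, & \theta=(x+\zeta y\sqrt[3]{\pi_1})(x+\zeta^2y\sqrt[3]{\pi_1})^2.
\end{array} $$

Put $K:=k(\pi_1^{1/l},\pi_2^{1/l})$ and $R:=K(\theta^{1/l})$. The purpose of the choice of $x,y,z$, and all that we use about it, is that $R/k$ is a Galois extension of degree $l^3$ unramified outside $\p_1,\p_2$ and infinity ([R], [A], [AMM; Theorem 5.11, Corollary 5.12]). The {\em triple symbol} is
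$$ [\p_1,\p_2,\p_3]_l:=\zeta^{\kappa_{\theta}(\phi)}, $$
where $\phi\in\Gal(R/K)$ is the Artin symbol of a prime of $K$ over $\p_3$. Any such prime gives the same value, because the conjugates of $\theta$ agree modulo $(K^{\times})^l$. By a {\em Frobenius element over $\p_3$} in a Galois group over $k$, we mean an element of a decomposition group over $\p_3$ which induces the ${\rm N}\p_3$-th power map on the residue field. Since $\p_3$ splits completely in $K$ by (3.1.1), these Artin symbols $\phi$ are exactly the Frobenius elements over $\p_3$ in $\Gal(R/k)$.

Let $S$ consist of $\p_1,\p_2,\p_3$ and, if $l=3$, one further prime of norm $\equiv4$ or $7$ mod $9$. Let $k_S$ be the maximal pro-$l$ extension of $k$ unramified outside $S$ and infinity. It contains $R$ and $\pi_3^{1/l}$. In $\Gal(k_S/k)$, let $\tau_i$ be a generator of an inertia group over $\p_i$ with $\kappa_{\pi_i}(\tau_i)=1$, and let $\sigma_3$ be a Frobenius element, at the prime chosen for $\tau_3$, with $\kappa_{\pi_3}(\sigma_3)=0$. The homomorphism $F\to\Gal(k_S/k)$, $x_i\mapsto\tau_i$, is surjective ([Mo; Theorem 7.4], [AMM; Theorem 1.10]). With $y_3\in F$ a preimage of $\sigma_3$, the {\em Milnor invariant of the primes} is
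$$ \mu_l(123):=m_{12}(y_3). $$

\head{3.2. The theorem of Hirano and Morishita.} Both equalities of (0.1) now follow from Section 2.

\head{Theorem 3.2.1.} {\em For every Frobenius element $g\in\Gal_k$ over $\p_3$, all $\mu_l(g;ij)$ vanish and
$$ \zeta^{-\mu_l(g;123)}=[\p_1,\p_2,\p_3]_l=\zeta^{\mu_l(123)}. $$
In particular, $\mu_l(g;123)=-\mu_l(123)$, independently of the choice of $g$.}

\pf By ${\rm N}\p_3\equiv1$ mod $l^2$ and (3.1.1), the numbers $\zeta,\pi_1,\pi_2$ are $l$-th powers in $k_{\p_3}$. So any Frobenius element over $\p_3$ fixes their $l$-th roots. By (3.1.2), Theorem 2.2.2 applies to $g$. It gives $\mu_l(g;ij)=0$ and the first equality, since $\zeta^{\kappa_{\theta}(g)}=[\p_1,\p_2,\p_3]_l$.

For the second equality, let $L$ be the maximal pro-$l$ extension of $k$, in which every element is an $l$-th power. Let $F$ act on $L$ by sending $x_i$ to any extension of $\tau_i$. For $i\neq j$ the inertia element $\tau_i$ fixes $\pi_j^{1/l}$, so $\kappa_{\pi_j}=m_j$ on $F$. In particular, $U$ fixes $b$ and $x_1(b)=\zeta b$. Taking $\alpha=c-b$ in Subsection 2.1, we get $\beta=\pi_2z^l$, $\kappa_{\beta}=m_2$ and $\eta=\theta$. Since $y_3$ acts on $k_S$ as $\sigma_3$, we have $m_j(y_3)=\kappa_{\pi_j}(\sigma_3)=0$ for $j=1,2,3$. Lemma 2.1.1 gives
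$$ \mu_l(123)=m_{12}(y_3)=\kappa_{\theta}(y_3)=\kappa_{\theta}(\sigma_3), $$
and $\zeta^{\kappa_{\theta}(\sigma_3)}=[\p_1,\p_2,\p_3]_l$. $\;\;\Box$

\head{Remark 3.2.2.} (1) We translate this into the notation of [HM]. Let $\Omega_A$ be the fixed field of the kernel of Ihara's representation ${\rm Ih}(g):f\mapsto s_0(g)fs_0(g)^{-1}$. In [HM], finitely many $\p_3$ are excluded so that $\p_3$ is unramified in $\Omega_A$, and $\mu_l(\sigma_{\p_3};123)$ means $\mu_l(g';123)$ for an extension $g'\in\Gal_k$ of a Frobenius automorphism of $\Omega_A/k$ over $\p_3$. Among these extensions there is a Frobenius element $g$. So Theorem 3.2.1 gives [HM; Theorems 4.1.10, 4.2.14], and it does not need the exclusion.

For completeness, we check that this notation is well defined, namely that ${\rm Ih}(g)={\rm Ih}(g')$ implies $\mu_l(g;123)=\mu_l(g';123)$. The loop $\gamma_3x_3\gamma_3^{-1}$ acts by $t_3^{1/n}\mapsto\exp(2\pi\sqrt{-1}/n)\,t_3^{1/n}$. Hence (1.2.2) gives ${\rm Ih}(g)(x_3)=f_3(g)x_3^{\chi(g)}f_3(g)^{-1}$, where $\chi:\Gal_k\to\mathbb{Z}_l^{\times}$ is the cyclotomic character. It follows that $\chi(g)=\chi(g')$ and that $h:=f_3(g)^{-1}f_3(g')$ commutes with $x_3$. The coefficients of $X_2X_3$ and $X_1X_2X_3$ in $\Theta(h)X_3=X_3\Theta(h)$ show that $m_2(h)=m_{12}(h)=0$, and (1.1.1) gives the claim.

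(2) The proof is unaffected if the radicand defining $R$ and the symbol is normalized as $\zeta^e\theta$ instead of $\theta$. Indeed, $\kappa_{\zeta}$ vanishes on Frobenius elements over $\p_3$. It also vanishes on $y_3$, being a linear combination of the $m_j$ on $F$.

\head{Example 3.2.3.} Let $l=3$, $(\pi_1,\pi_2,\pi_3)=(-17,-53,-71)$ and $(x,y,z)=(8,3,-1)$. Since $b^3=459\equiv(-15)^3$ mod $71$, there is a prime of $K$ over $71$ modulo which
$$ \theta\equiv(8+15\zeta)(8+15\zeta^2)^2=-\varpi^2\,\overline{\varpi}^{\,4},\qquad \varpi:=3\zeta-1. $$
The prime $\varpi$ has norm $13$ and $71^4\equiv9\equiv\zeta$ mod $\varpi$. So cubic reciprocity gives $(\varpi/71)_3=\zeta$ and $(\overline{\varpi}/71)_3=\zeta^2$. Thus $[\p_1,\p_2,\p_3]_3=\zeta$, $\mu_3(123)=1$ and $\mu_3(g;123)=2$. The values listed for this triple in [HM; Example 4.2.15], which are quoted there from [AMM], have the opposite sign. The symbol above is computed directly from the definition [HM; (4.2.6), (4.2.10)].

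\vspace{.5cm}

{\small
\begin{flushleft}
{\bf References}\\
{[A]} F. Amano, On R\'{e}dei's dihedral extension and triple reciprocity law, Proc. Japan Acad. Ser. A Math. Sci. {\bf 90} (2014), 1--5.\\
{[AMM]} F. Amano, Y. Mizusawa, M. Morishita, On mod $3$ triple Milnor invariants and triple cubic residue symbols in the Eisenstein number field, Res. Number Theory {\bf 4} (2018), Art. 7.\\
{[HM]} H. Hirano, M. Morishita, Arithmetic topology in Ihara theory II: Milnor invariants, dilogarithmic Heisenberg coverings and triple power residue symbols, arXiv:1906.00627.\\
{[I1]} Y. Ihara, Profinite braid groups, Galois representations and complex multiplications, Ann. of Math. (2) {\bf 123} (1986), 43--106.\\
{[I2]} Y. Ihara, Braids, Galois groups, and some arithmetic functions, Proceedings of the International Congress of Mathematicians (Kyoto, 1990), 99--120, Math. Soc. Japan, 1991.\\
{[KMT]} H. Kodani, M. Morishita, Y. Terashima, Arithmetic topology in Ihara theory, Publ. Res. Inst. Math. Sci. {\bf 53} (2017), 629--688.\\
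{[MT]} J. Min\'{a}\v{c}, N. D. T\^{a}n, Triple Massey products vanish over all fields, arXiv:1412.7611.\\
{[Mo]} M. Morishita, Knots and Primes -- An Introduction to Arithmetic Topology, Universitext, Springer, 2012.\\
{[Mu]} K. Murasugi, Nilpotent coverings of links and Milnor's invariant, in: Low-dimensional topology, London Math. Soc. Lecture Note Ser. {\bf 95}, Cambridge Univ. Press, 1985.\\
{[NW]} H. Nakamura, Z. Wojtkowiak, On explicit formulae for $l$-adic polylogarithms, Proc. Sympos. Pure Math. {\bf 70}, 285--294, Amer. Math. Soc., 2002.\\
{[R]} L. R\'{e}dei, Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"{o}rper I, J. Reine Angew. Math. {\bf 180} (1939), 1--43.\\
{[Sf]} R. Sharifi, Massey products and ideal class groups, J. Reine Angew. Math. {\bf 603} (2007), 1--33.\\
{[Sh]} D. Shiraishi, On $\ell$-adic Galois polylogarithms and triple $\ell$-th power residue symbols, arXiv:1909.06705.\\
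{[W]} Z. Wojtkowiak, On $\ell$-adic Galois $L$-functions, arXiv:1403.2209.
\end{flushleft}
}

\end{document}
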